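\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ty}[1]{\mathsf{#1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Strongly dense free products of cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We embed the modular group in every simple adjoint group over an uncountable algebraically closed field so that all its subgroups which are not virtually cyclic become Zariski dense. The only exception is $PSp_4$ in characteristic $2$ and $3$. The result extends to free products of finite cyclic groups, and for $PGL_n(\C)$ we determine exactly which components of the representation variety contain such an embedding.
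\end{abstract}

\maketitle

\section{Introduction.}

A representation of a free product $\Gamma = \Z_{m_1} \ast \cdots \ast \Z_{m_s}$ in a simple algebraic group $G$ is given by one element from each of $s$ conjugacy classes. In characteristic zero these products of classes are the irreducible components of $\Hom(\Gamma,G)$. Much is known about the image of the whole group. For $x \in PGL_n$ let $\mu(x)$ be the largest dimension of an eigenspace, and call $x$ \emph{quadratic} if a lift has minimal polynomial of degree two. Two elements with $\mu(a)+\mu(b) > n$ have a common eigenvector, which is the basic obstruction to irreducibility, see \cite{AL}. Gerhardt \cite{Ge} proved that, for $n \geq 3$ and over a large field, suitable conjugates of non-trivial elements $x_1,\ldots,x_s$ generate a Zariski dense subgroup if and only if $\sum \mu(x_i) \leq (s-1)n$ and they are not a pair of quadratic elements. For other types see \cite{BGG}.

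Much less is known about subgroups of infinite index. Call a group \emph{non-elementary} if it is not virtually cyclic. Call a representation of a non-elementary $\Gamma$ \emph{strongly dense} if it is injective and every non-elementary subgroup has Zariski dense image. Breuillard, Green, Guralnick and Tao proved that free groups have strongly dense representations in all semisimple groups over large fields, and used this to prove expansion of random Cayley graphs, \cite{BGGT1}, \cite{BGGT2}. Breuillard, Guralnick and Larsen \cite{BGL} treated smaller fields and surface groups, and gave criteria for groups with an irreducible representation variety. Over $\R$ there are results for Hitchin components, by Long, Reid and Wolff \cite{LRW} for surface groups and by Jung \cite{Ju} for closed orbifolds when the Weyl group contains $-1$. For $PSL_2(\Z) = \Z_2 \ast \Z_3$, Liebeck and Shalev \cite{LS} proved that it is residually in any infinite family of finite simple groups which avoids the Suzuki groups, $PSp_4(2^f)$ and $PSp_4(3^f)$. As far as we know, two problems have remained open: whether $PSL_2(\Z)$ is strongly dense in an arbitrary simple group, and which components of $\Hom(\Gamma,G)$ contain strongly dense representations. We settle the first in all types and characteristics, and the second for $PGL_n$ in characteristic zero.

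The mechanism is already visible for $PSL_2(\Z)$ in $PGL_3(\C)$. Let $a$ be a reflection and $b = \diag(1,\omega,\omega^2)$ of order three. A flag $F$ in $\PP^2$ is given by a vector $v$ and a covector $f$ with $f(v)=0$. For general $F$, any two of $F,bF,b^2F$ determine a torus conjugate to $\{\diag(t,1,t^{-1})\}$. These three tori have no common invariant point or line. They have no common invariant conic either, because the triple ratio
\[
\big( f(bv)/f(b^2v) \big)^3
\]
of the three flags is not constant. So they generate $PGL_3$. We will see that this one computation implies that \emph{every} non-elementary subgroup of $\langle a, gbg^{-1} \rangle$ is dense for very general $g$.

Throughout, $k$ is an uncountable algebraically closed field of characteristic $p \geq 0$, $G$ is a simple adjoint group over $k$, all $m_i \geq 2$, and $\Gamma$ is non-elementary. \emph{General} means in a non-empty open set, and \emph{very general} means outside countably many proper closed sets.

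\begin{theorem} \label{exist}
If $p>0$, assume that each $m_i$ is prime to $p$ or equal to $p$. Then $\Gamma$ has a strongly dense representation in $G$, unless $G$ has type $\ty{B}_2$, $p \in \{2,3\}$ and some $m_i$ is divisible by $3$. In that case it has none.
\end{theorem}

This applies to $PSL_2(\Z)$ in every characteristic. Next, fix cyclic subgroups $\Gamma_i \subset G$ of order $m_i$. For $g = (g_1,\ldots,g_s) \in G^s$ let $\rho_g$ be the representation of $\Gamma = \Gamma_1 \ast \cdots \ast \Gamma_s$ which sends $c \in \Gamma_i$ to $g_icg_i^{-1}$.

\begin{theorem} \label{class}
Let $G = PGL_n$ with $n \geq 3$, and assume that $p=0$ or that all $m_i \leq 3$. Some $\rho_g$ is strongly dense if and only if all non-trivial $a,b \in \bigcup \Gamma_i$ (possibly equal) satisfy
\begin{enumerate}
\item $\mu(a) \leq 2n/3$ if $a^2=1$,
\item $\mu(a)+\mu(b) \leq n$ if $b^2 \neq 1$,
\item $b$ is not quadratic if $b^2 \neq 1$.
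\end{enumerate}
In that case $\rho_g$ is strongly dense for very general $g$.
\end{theorem}

These conditions are stronger than Gerhardt's. For instance, $\Z_3 \ast \Z_5$ with eigenvalue multiplicities $(3,1,1;1,1,1,1,1)$ has dense representations but no strongly dense ones. For the modular group there is no such gap.

\begin{corollary} \label{modular}
If $PSL_2(\Z) \rightarrow PGL_n(k)$ is irreducible and $n \geq 3$, then a very general representation with the two generators in the same conjugacy classes is strongly dense.
\end{corollary}

There are two steps. We first degenerate $\rho_g$ over a valued field, so that the Zariski closure of any non-elementary subgroup specializes to a group containing three tori attached to a single vertex of the Bass--Serre tree. We then decide when three such tori generate $G$. The contraction argument in the first step is the usual one for Schottky groups, \cite{Ti}, \cite{Be}. Valuations were used to embed free products in \cite{Sh}, and density is proved by specialization in \cite{BGGT1} and \cite{BGL}. Outside type $\ty{A}$ we prove existence only, and do not classify the components.

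\section{Flags and tori.}

In this section we fix notation. Let $T \subset B$ be a maximal torus and a Borel subgroup of $G$. Let $w_0$ be the longest element of the Weyl group $W$, with representative $n_0$, and put $\alpha^* = -w_0\alpha$ for a root $\alpha$. Let $P \supset B$ be a proper parabolic subgroup whose Levi subgroup $L \supset T$ has a $*$-stable set of simple roots. Then $P = LU$ and $n_0Pn_0^{-1} = LU^-$ are opposite.

Let $S \subset T$ be the torus generated by the sums of fundamental coweights $\varpi^{\vee}_{\alpha}+\varpi^{\vee}_{\alpha^*}$, where $\alpha$ runs over the simple roots not in $L$. It is central in $L$, it is inverted by $n_0$, and it has a cocharacter which is positive on all roots of $U$.

A \emph{flag} is a point of $X = G/P$. Put $o = P$ and $o^- = n_0P$. Two flags are \emph{opposite} if $(F,F') = (go,go^-)$ for some $g \in G$. In that case
\[
S(F,F') = gSg^{-1}
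\]
is independent of $g$ and symmetric in $F,F'$. The flags opposite to $o$ form the open cell $Uo^- \simeq U$, and those opposite to $o^-$ form the open cell $U^-o \simeq U^-$.

The three tori of a triple of pairwise opposite flags generate a closed connected subgroup $K$. We call the triple \emph{generating} if $K = G$. Every pairwise opposite triple can be moved to the normal form
\[
(o,o^-,F''), \qquad F'' = u^+o^- = u^-o, \qquad u^+ \in U,\ u^- \in U^-.
\]

\begin{lemma} \label{unip}
For a triple in normal form, $u^+$ and $u^-$ belong to $K$.
\end{lemma}

\begin{proof}
The three tori are $S$ and its conjugates by $u^{\pm}$. Let $\lambda$ be a cocharacter of $S$ which is positive on $U$. Then $\lambda(t)u^+\lambda(t)^{-1}(u^+)^{-1}$ lies in $K$ and tends to $(u^+)^{-1}$ as $t \rightarrow 0$. For $u^-$ let $t \rightarrow \infty$.
\end{proof}

\section{The local criterion.}

In this section we reduce strong density to conditions which involve one factor at a time.

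\begin{theorem} \label{local}
Assume that $P$ can be chosen such that for every $i$
\begin{itemize}
\item[(i)] $F$ and $cF$ are opposite for $1 \neq c \in \Gamma_i$ and general $F$,
\item[(ii)] $(c_1F,c_2F,c_3F)$ is generating for distinct $c_1,c_2,c_3 \in \Gamma_i$ and general $F$,
\end{itemize}
and such that a general triple of flags is generating. Then $\rho_g$ is strongly dense for very general $g \in G^s$.
\end{theorem}

We work over the field of Hahn series $\FF = k((t^{\R}))$, which is complete and algebraically closed. Let $\OO$ be its valuation ring and $\mm$ the maximal ideal, so $\OO/\mm = k$. Points of $G(\OO)$ and of $X(\FF) = X(\OO)$ have a reduction modulo $\mm$. As the value group is $\R$, we can choose $D \in S(\FF)$ with $|\alpha(D)| > 1$ for all roots $\alpha$ of $U$, and $|\chi(D)| \neq 1$ for all non-trivial characters $\chi$ of $S$.

\begin{lemma} \label{lox}
Let $y_1,\ldots,y_{\ell} \in (U^-P)(k)$ with $\ell \geq 1$, and put $y = Dy_1 \cdots Dy_{\ell}$. There is $q \in G(\OO)$ whose reduction maps $(o,o^-)$ to $(o,y_{\ell}^{-1}o^-)$, such that the Zariski closure of $\langle y \rangle$ contains $qSq^{-1}$.
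\end{lemma}

\begin{proof}
Use root coordinates on $U^-$. The flags reducing to $o$ form the ball $U^-(\mm)o$. In these coordinates $y_j$ is a rational map over $k$ which is regular at the origin, so it maps the ball into $U^-(\OO)o$ without increasing distances. The element $D$ maps $U^-(\OO)o$ back into the ball and multiplies distances by at most $\max |\alpha(D)|^{-1} < 1$. Hence $y$ has a fixed point $u_1o$ with $u_1 \in U^-(\mm)$.

Put $u_{\ell+1} = u_1$. For $j = \ell,\ldots,1$ we decompose $y_ju_{j+1}$ in $U^-(\OO)P(\OO)$ and obtain
\[
Dy_ju_{j+1} = u_jDp_j \qquad \text{with $u_j \in U^-(\mm)$ and $p_j \in P(\OO)$.}
\]
The last step returns $u_1$ because $u_1o$ is fixed. So $u_1^{-1}yu_1 = Dp_1 \cdots Dp_{\ell}$.

The same contraction argument on the cell $Uo^-$ applies to
\[
y_{\ell}y^{-1}y_{\ell}^{-1} = D^{-1}y_{\ell-1}^{-1} \cdots D^{-1}y_1^{-1}D^{-1}y_{\ell}^{-1}.
\]
It gives a fixed point of $y$ which reduces to $y_{\ell}^{-1}o^-$. This reduction is opposite to $o$, so the fixed point is $u_1uo^-$ with $u \in U(\OO)$. Put $q = u_1u$. Then $q^{-1}yq$ fixes $o$ and $o^-$, so it lies in $L$. Projecting $u^{-1}Dp_1 \cdots Dp_{\ell}u$ from $P$ to $L$ we find
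\[
q^{-1}yq = D^{\ell}l \qquad \text{with $l \in L(\OO)$.}
\]
The closure of $\langle D^{\ell}l \rangle$ contains the semisimple part $D^{\ell}l_s$. Let $T'$ be a maximal torus of $L_{\FF}$ containing $l_s$; it also contains $S$. The eigenvalues of $l$ in every representation of $L$ are units, so $|\chi(l_s)| = 1$ for every character $\chi$ of $T'$. If $\chi(D^{\ell}l_s) = 1$, then $|\chi(D)| = 1$ and $\chi$ is trivial on $S$. Therefore the closure of $\langle D^{\ell}l_s \rangle$ contains $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
After conjugating the $\Gamma_i$ we may assume that (i) and (ii) hold for $F = o^-$. Choose $h_1,\ldots,h_s \in G(k)$ such that the flags $h_io$ are pairwise opposite and any three of them are generating. We first show that
\[
\rho = \rho_{(h_1D,\ldots,h_sD)} : \Gamma \rightarrow G(\FF)
\]
is strongly dense.

The group $\Gamma$ acts on the tree whose vertices are the elements $\gamma \in \Gamma$ and the cosets $\gamma\Gamma_i$, with an edge between $\gamma$ and $\gamma\Gamma_i$, see \cite{Se}. The action on edges is free. For the oriented edge $\varepsilon$ from $\gamma$ to $\gamma\Gamma_i$ and its reverse $\bar{\varepsilon}$ put
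\[
\phi(\varepsilon) = \rho(\gamma)h_i, \qquad \phi(\bar{\varepsilon}) = \rho(\gamma)h_iDn_0.
\]
The map $\phi$ is $\rho$-equivariant and has two further properties.
\begin{itemize}
\item For every oriented edge, $\phi(\bar{\varepsilon}) = \phi(\varepsilon)Dn_0^{\pm 1}$. This holds because $n_0$ inverts $D$.
\item For every vertex $\nu$ there is $\psi_{\nu} \in G(\FF)$ such that $\psi_{\nu}^{-1}\phi(\varepsilon) \in G(k)$ for all edges $\varepsilon$ leaving $\nu$. The flags $F_{\varepsilon} = \psi_{\nu}^{-1}\phi(\varepsilon)o$ at $\nu$ are pairwise opposite, and any three are generating.
\end{itemize}
Indeed, for $\nu = \gamma$ take $\psi_{\nu} = \rho(\gamma)$, which gives the flags $h_io$. For $\nu = \gamma\Gamma_i$ take $\psi_{\nu} = \rho(\gamma)h_iD$. The edge from $\nu$ to $\gamma c$ then has $\phi = \psi_{\nu}cn_0$, which gives the flag $co^-$.

Let $\gamma \in \Gamma$ have infinite order, and let $\varepsilon_j$ for $j \in \Z$ be the consecutive edges of its axis, with $\gamma\varepsilon_j = \varepsilon_{j+\ell}$. The edges $\bar{\varepsilon}_j$ and $\varepsilon_{j+1}$ are distinct and have the same origin. So the two properties give
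\[
\phi(\varepsilon_{j+1}) = \phi(\varepsilon_j)Dy_j
\]
with $y_j \in G(k)$ and $y_jo$ opposite to $o^-$, that is, $y_j \in U^-P$. It follows that
\[
\phi(\varepsilon_1)^{-1}\rho(\gamma)\phi(\varepsilon_1) = Dy_1 \cdots Dy_{\ell}, \qquad \phi(\bar{\varepsilon}_0)o = \phi(\varepsilon_1)y_{\ell}^{-1}o^-.
\]
Let $\nu$ be the origin of $\varepsilon_1$. By Lemma~\ref{lox}, the closure of $\psi_{\nu}^{-1}\langle \rho(\gamma) \rangle\psi_{\nu}$ contains a subgroup of $G(\OO)$ which reduces onto $S(F_{\varepsilon_1},F_{\bar{\varepsilon}_0})$. In particular $\rho(\gamma) \neq 1$. Elements of finite order are conjugate into some $\Gamma_i$, so $\rho$ is injective.

Every non-elementary subgroup of the virtually free group $\Gamma$ contains a free group $\Delta$ of rank two, which acts freely on the tree. The quotient of its minimal subtree is a finite connected graph without leaves which is not a circle. Such a graph has a vertex of valence at least three, and each reduced path in it is part of a cyclically reduced closed path. So there are three edges at some vertex $\nu$ of the tree, any two of which lie on the axis of an element of $\Delta$.

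Let $H$ be the closure of $\psi_{\nu}^{-1}\rho(\Delta)\psi_{\nu}$. The reduction of $H \cap G(\OO)$ contains the three tori of a generating triple, so it is all of $G(k)$. Suppose that a non-zero function in $\FF \otimes k[G]$ vanishes on $H$. Scale it so that its coefficients are in $\OO$ and not all in $\mm$. Its reduction is then non-zero and vanishes on $G(k)$, which is absurd. Hence $\rho(\Delta)$ is dense.

Finally we return to $k$. Exhaust $k[G]$ by a sequence of finite dimensional subspaces $R_d$. The condition on $g$ that some non-zero element of $R_d$ vanishes on $\rho_g(\Delta)$ is the vanishing of a family of minors, so it defines a closed subset of $G^s$. This subset is proper, because our $\FF$-point does not satisfy its equations. The same holds for the condition $\rho_g(\gamma) = 1$ with $\gamma \neq 1$. There are only countably many choices of $\Delta$, $d$ and $\gamma$.
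\end{proof}

\section{Triples of flags in a vector space.}

In this section and the next, $G = PGL(V)$ with $\dim V = n \geq 3$. An involution with a large eigenspace moves no complete flag to an opposite one, so we need partial flags. Fix an integer $r$ with $n/3 \leq r \leq n/2$ and let $X$ be the variety of flags
\[
F_1 \subset \cdots \subset F_r \subset F_{n-r} \subset \cdots \subset F_{n-1}, \qquad \dim F_i = i.
\]
Two flags $F,F'$ are opposite if $F_i \cap F'_{n-i} = 0$ for all these $i$. There is then a basis with $F_i = \langle e_1,\ldots,e_i \rangle$ and $F'_i = \langle e_{n+1-i},\ldots,e_n \rangle$. In this basis $S(F,F')$ lifts to the torus
\[
\diag(t_1,\ldots,t_r,1,\ldots,1,t_r^{-1},\ldots,t_1^{-1})
\]
of $SL(V)$, and we regard $u^{\pm}$ as unipotent matrices. Write $F_1 = kv$ and $F_{n-1} = \ker f$, and similarly for $F'$ and $F''$. The \emph{triple ratio} (see \cite{FG}) is
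\[
\tau = \frac{f(v')\,f'(v'')\,f''(v)}{f'(v)\,f''(v')\,f(v'')}.
\]

The next lemma is well known in characteristic zero, see \cite[Chapter 1]{Ka}. We include a proof valid for all $p$.

\begin{lemma} \label{biref}
Let $K \subset SL(V)$ be closed, connected and irreducible, and let it contain $\lambda(t) = \diag(t,1,\ldots,1,t^{-1})$ for all $t$. Then $K = SL(V)$ or $V$ is a self-dual $K$-module.
\end{lemma}

\begin{proof}
Write $V = ke_1 \oplus V_0 \oplus ke_n$ for the weight decomposition. The cocharacter $\lambda$ defines a parabolic subgroup $Q$ of the reductive group $K$ which fixes the lines $ke_1$ and $ke_n^*$. Let $N$ be the unipotent radical of the opposite parabolic. An element $u \in N$ has blocks
\[
\xi(u) \in \Hom(ke_1,V_0), \qquad \eta(u) \in \Hom(V_0,ke_n).
\]
The map $(\xi,\eta)$ is a homomorphism. Conjugation by $\lambda$ shows that its image is a linear subspace. As $NQ$ is dense in $K$, the orbit $Ne_1$ spans $V$. So $\xi$ is onto, and dually $\eta$ is onto.

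Suppose that some $u$ has $\xi(u) = 0 \neq \eta(u)$. Its commutators with $N$ give the full group of transvections $1+te_n \otimes e_1^*$, $t \in k$. Let $K_0$ be the normal subgroup of $K$ which they generate. Since $K$ is connected, $V$ is semisimple and isotypic for $K_0$. Since $K_0$ contains a transvection, $V$ is irreducible for $K_0$. By \cite{Mc}, an irreducible group generated by full transvection groups over a field with more than two elements is $SL(V)$ or $Sp(V)$. The claim follows in this case.

Otherwise $\eta$ is the composition of $\xi$ with a linear isomorphism, which is equivariant for the connected group $C_K(\lambda)$. Let this group act on $e_1$ and $e_n$ by characters $\chi_1$ and $\chi_n$. Its determinant on $V_0$ is $(\chi_1\chi_n)^{-1}$. Comparing determinants on the two $\Hom$ spaces gives $(\chi_1\chi_n)^n = 1$, so $\chi_1 = \chi_n^{-1}$. Thus $V$ and $V^*$ have the same highest weight.
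\end{proof}

\begin{lemma} \label{abc}
A pairwise opposite triple $(F,F',F'')$ is generating if
\begin{itemize}
\item[(a)] $u^+_{i,i+1} \neq 0$ and $u^-_{i+1,i} \neq 0$ for $1 \leq i < r$,
\item[(b)] $F_r+F'_r+F''_r = V$ and $F_{n-r} \cap F'_{n-r} \cap F''_{n-r} = 0$,
\item[(c)] $\tau \neq \pm 1$.
\end{itemize}
In particular, a general triple is generating.
\end{lemma}

\begin{proof}
Let $K \subset SL(V)$ be generated by the lifted tori and let $E$ be a $K$-stable subspace. Stability under $S(F,F'')$ gives
\[
\dim (E \cap F_r) + \dim (E \cap F''_{n-r}) = \dim E,
\]
and the same holds for any two of the three flags. So $E$ meets $F_r$, $F'_r$ and $F''_r$ in the same dimension.

The space $E \cap F_r$ is spanned by some of the $e_i$. By Lemma~\ref{unip} and (a), for $i<r$ we have $e_i \in E$ if and only if $e_{i+1} \in E$. Hence $E \cap F_r$ is $F_r$ or $0$. In the first case $E$ contains $F_r+F'_r+F''_r = V$. In the second, $E$ lies in $F_{n-r} \cap F'_{n-r} \cap F''_{n-r} = 0$. So $K$ is irreducible.

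If $V$ is self-dual, $K$ preserves a non-degenerate symmetric or skew form. The weights of the tori show that $F_{n-1} = F_1^{\perp}$, and likewise for $F'$ and $F''$. This forces $\tau = \pm 1$. By Lemma~\ref{biref} we conclude that $K = SL(V)$. The last statement follows from $3r \geq n \geq 3$.
\end{proof}

\section{Strongly dense components.}

In this section we verify (a), (b) and (c) for the translates of a flag under a cyclic group, and deduce Theorem~\ref{class}.

\begin{lemma} \label{span}
Let $c,d \in GL(V)$ be polynomials in one operator $x$, and let $Z$ be a general subspace of dimension $i \geq 1$.
\begin{enumerate}
\item If $2i \leq n$ and $\mu(c) \leq n-i$, then $Z \cap cZ = 0$.
\item If $1,c,d$ are linearly independent, $2i<n$ and $\mu(c)<n-i$, then $dZ \not\subset Z+cZ$.
\item Let $1,c,d$ be linearly independent, and let each non-zero combination of them have kernel of dimension at most $2i$. If $3i \geq n$ and $\min(\mu(c),\mu(d)) \leq i$, then $Z+cZ+dZ = V$.
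\end{enumerate}
\end{lemma}

\begin{proof}
(1) The intersection is non-zero exactly when $v,cv \in Z$ for some $v \neq 0$. If $v$ is not an eigenvector, this imposes $2(n-i) > \dim \PP(V)$ conditions on $Z$. If it is one, it imposes $n-i > \mu(c)-1$ conditions. So a general $Z$ admits no such $v$.

(2) Consider the pairs $(f,Z)$ where $f,fc \in V^*$ are independent and vanish on $Z$. They form an irreducible variety. For general $Z$ the annihilator of $Z+cZ$ has dimension $n-2i$ by (1). It meets each eigenspace of $c$ in $V^*$ in dimension at most $\max(\mu(c)-i,0) < n-2i$. So $Z \cap cZ = 0$ holds on a non-empty open set of pairs.

Some $f$ has zero annihilator in the algebra $k[x] \subset \mathrm{End}(V)$, and then $f,fc,fd$ are independent. So $f(dZ) \neq 0$ also holds on a non-empty open set of pairs. A pair in both sets has $\dim(Z+cZ+dZ) > 2i$, which is an open condition on $Z$.

(3) Stratify $\PP(V^*)$ by $j = \dim \langle f,fc,fd \rangle$. Vanishing of a given $f$ on $Z+cZ+dZ$ imposes $ji$ conditions on $Z$, so it suffices that the stratum has dimension less than $ji$. This is clear for $j=3$ and $j=1$. If $j=2$, the annihilator of $f$ in $k[x]$ meets $\langle 1,c,d \rangle$ in a line. As $k[x]$ has finitely many ideals, this stratum lies in the kernels of finitely many non-zero combinations of $1,c,d$.
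\end{proof}

\begin{proposition} \label{suff}
In any characteristic, assume that every $\Gamma_j$ satisfies:
\begin{itemize}
\item $\mu(c) \leq n-r$ if $c \neq 1$, and $\mu(c) \leq r$ if $c^2 \neq 1$;
\item lifts of any three distinct elements are linearly independent, and their non-zero combinations have kernel of dimension at most $2r$.
\end{itemize}
Then for general $F$ the $\Gamma_j$-translates of $F$ are pairwise opposite, and any three of them satisfy (a), (b) and (c). Consequently $\rho_g$ is strongly dense for very general $g$.
\end{proposition}

\begin{proof}
The hypotheses also hold for the action on $V^*$. All the required conditions on $F$ are open, so we may check them one at a time.

Let $c \neq 1$ and $i \leq r$. By Lemma~\ref{span}(1) we can take $F_i \cap cF_i = 0$, and then choose $F_{n-i} \supset F_i$ complementary to $cF_i$. Doing the same for $c^{-1}$ shows that $F$ and $cF$ are opposite for general $F$.

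It remains to treat triples $(F,cF,dF)$ with $1,c,d$ distinct in $\Gamma_j$. As $\Gamma_j$ is cyclic, at most one of $c$, $c^{-1}d$, $d^{-1}$ is an involution. Condition (b) is Lemma~\ref{span}(3) for $V$ and $V^*$.

For (a), let $i<r$ and put $Y = F_{n-i}$. The entry $u^+_{i,i+1}$ vanishes exactly when the lines $F_{i+1} \cap cY$ and $F_{i+1} \cap dY$ agree modulo $F_{i-1}$. By Lemma~\ref{span}(2) for $V^*$, a general $Y$ has a vector $e \in Y \cap cY$ outside $dY$. Take $F_i \subset Y$ complementary to both $cY$ and $dY$, and put $F_{i+1} = F_i+ke$. The two lines are then $ke$ and $k(e+e')$ with $0 \neq e' \in F_i$. They differ modulo $F_{i-1}$ if we choose $F_{i-1} \not\ni e'$. The statement for $u^-$ is the statement for $u^+$ in $V^*$, with the first two flags exchanged.

For (c) we have
\[
\tau = \frac{f(cv)\,f(c^{-1}dv)\,f(d^{-1}v)}{f(c^{-1}v)\,f(d^{-1}cv)\,f(dv)}.
\]
The bigraded ring $k[v,f]/(f(v))$ is factorial, because the quadric is split of rank $2n \geq 6$. For an involution $y$ the factors $f(yv)$ and $f(y^{-1}v)$ are proportional and cancel. If $y^2 \neq 1$, then $1,y,y^2$ are independent. So $y$ is not a scalar plus an operator of rank one, and $f(yv)$ is irreducible. By independence again, distinct such $y$ give non-proportional factors.

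Thus, if $\tau$ were constant, the two or three non-involutions among $c,c^{-1}d,d^{-1}$ would form a multiset stable under inversion. Two of them would be inverse to each other. The product of all three elements is $1$, so the third would be trivial, a contradiction. Hence $\tau$ is not constant.

The last assertion follows from Lemma~\ref{abc} and Theorem~\ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
Assume that $\rho_g$ is strongly dense. A non-trivial torsion element of $\Gamma$ fixes exactly one vertex of the tree. If $b^2 \neq 1$, then conjugates of $a$ and $b$ fixing different vertices generate a non-elementary group $\langle a \rangle \ast \langle b \rangle$. Their images have no common eigenvector, which gives (2) as in \cite{AL}.

Two quadratic operators $b,b'$ are never irreducible for $n \geq 3$. Indeed, if $v$ is an eigenvector of $b-b'$, then $\langle v,bv \rangle = \langle v,b'v \rangle$ is stable under both. Applied to two conjugates of $b$, this gives (3).

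For an involution $a$, take three conjugates whose fixed vertices lie in three different branches at some vertex. The group they generate preserves no point and no line of the tree, so it is non-elementary. If $\mu(a) > 2n/3$, its image has an eigenvector. This gives (1).

Conversely, assume (1), (2) and (3). Let $r$ be the minimum of $\lfloor n/2 \rfloor$ and the numbers $n-\mu(a)$ for involutions $a \in \bigcup \Gamma_i$. Then $r \geq n/3$ by (1), and (2) gives the first hypothesis of Proposition~\ref{suff}. We check the second.

If $m_i = 3$, a non-trivial combination is a polynomial of degree at most two in a generator $b$. It is non-zero by (3), and its kernel has dimension at most $2\mu(b) \leq 2r$.

Now let $p=0$ and consider $\alpha+\beta c+\delta d$, where $c,d$ are lifted to operators of finite order. If a coefficient vanishes, the kernel is zero or an eigenspace of $c$, $d$ or $c^{-1}d$. Its dimension is then at most $n-r$, which is less than $n$ and at most $2r$. If no coefficient vanishes, the line $\alpha+\beta\zeta+\delta\zeta' = 0$ contains at most two pairs $(\zeta,\zeta')$ of roots of unity. For a line through two such pairs is defined over a cyclotomic field, and over $\C$ the circles $|\zeta| = 1$ and $|\alpha+\beta\zeta| = |\delta|$ have different centres. So the kernel is a sum of at most two joint eigenspaces of $c$ and $d$. One of $c,d$ is not an involution. Hence the kernel has dimension at most $2r$, and it is proper by (3).
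\end{proof}

\begin{proof}[Proof of Corollary~\ref{modular}]
Let $a,b$ be the images of the generators of order $2$ and $3$. By irreducibility both are non-trivial and $\mu(a)+\mu(b) \leq n$. As $a$ is quadratic, $b$ is not. From $\mu(a) \geq n/2$ and $\mu(b) \geq n/3$ we get $\mu(b) \leq n/2$ and $\mu(a) \leq 2n/3$.
\end{proof}

\section{Regular triples.}

From now on $G$ is arbitrary and $P = B$. In this section we give a test for generation which can be checked one simple root at a time.

For a simple root $\alpha$, parametrize the root subgroups of $\pm\alpha$ by a homomorphism from $SL_2$. Let $u^+_{\alpha}$ and $u^-_{\alpha}$ be the corresponding coordinates of $u^+$ and $u^-$, and put
\[
z_{\alpha} = u^+_{\alpha}u^-_{\alpha}.
\]
This is invariant under $T$, so it is a regular function on the variety of pairwise opposite triples. We call a triple \emph{$\alpha$-regular} if $z_{\alpha}z_{\alpha^*} \neq 0$ and, in case $\alpha \neq \alpha^*$, also $z_{\alpha} \neq z_{\alpha^*}$.

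\begin{lemma} \label{regular}
A triple which is $\alpha$-regular for every simple root $\alpha$ is generating.
\end{lemma}

\begin{proof}
Fix $\alpha$ and let $L'$ be generated by the root subgroups of $\pm\alpha$ and $\pm\alpha^*$. It suffices to show that $L' \subset K$. Take a cocharacter of $S$ which vanishes on $\alpha,\alpha^*$ and is positive on the other simple roots. Conjugating $u^{\pm} \in K$ by it and passing to the limit gives unipotent elements $v^{\pm} \in K \cap L'$ with the same coordinates at $\alpha$ and $\alpha^*$. Note that $\alpha$ and $\alpha^*$ restrict to the same non-trivial character of $S$. We compute in the simply connected cover of $L'$.

If $L'$ has type $\ty{A}_1$, the $S$-conjugates of $v^{\pm}$ generate it.

If $L'$ has type $\ty{A}_1 \times \ty{A}_1$, these conjugates give one-parameter groups $v^{\pm}(t)$ with coordinates $tu^{\pm}_{\alpha}$ and $tu^{\pm}_{\alpha^*}$. So $K \cap L'$ maps onto both factors $PGL_2$. The element $y = v^+(1)v^-(-1/z_{\alpha})$ maps the line $ke_1$ to $ke_2$ in the first factor. It does not do so in the second, because $z_{\alpha} \neq z_{\alpha^*}$. Hence the commutator of $yv^+(1)y^{-1}$ and $v^-(1)$ is trivial in the first $PGL_2$ and non-trivial in the second. It follows that $L' \subset K$.

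If $L'$ has type $\ty{A}_2$, then $K$ contains the torus $\diag(t,1,t^{-1})$. With its conjugates by $v^{\pm}$ it generates a connected group containing $v^{\pm}$, as in Lemma~\ref{unip}. This group is irreducible, since $v^{\pm}$ are regular unipotent with opposite flags. If it is not $SL_3$, it has type $\ty{A}_1$ and preserves a non-degenerate symmetric form. The form is antidiagonal, say $(e_1,e_3) = 1$ and $(e_2,e_2) = \kappa$. Then $v^+_{12} = -\kappa v^+_{23}$ and $v^-_{32} = -\kappa v^-_{21}$. This gives $z_{\alpha} = z_{\alpha^*}$, a contradiction.
\end{proof}

Call an element $x$ of order $m \geq 3$ \emph{$\alpha$-regular} if for some flag $F$ the $m$ translates $x^jF$ are pairwise opposite and all their ordered triples are $\alpha$-regular. The same then holds for general $F$. The condition is open, so it passes to every element of order $m$ whose class has $x$ in its closure.

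Assume that $G$ is not of type $\ty{A}_n$ with $n \geq 2$. We distinguish three \emph{kinds} of roots. A root is \emph{twisted} if $\alpha \neq \alpha^*$, and otherwise it is \emph{long} or \emph{short} (long in the simply laced case). The centralizer of $w_0$ in $W$ is transitive on the sets $\{\alpha,\alpha^*\}$ of each kind. This is clear if $w_0 = -1$. For $\ty{D}_n$ with $n$ odd and for $\ty{E}_6$, the centralizer is the Weyl group of the folded system $\ty{B}_{n-1}$ or $\ty{F}_4$, whose two root lengths correspond to the two kinds.

\begin{lemma} \label{transport}
Let $M \supset T$ be a connected reductive subgroup whose Weyl group contains $w_0$. Let $x \in M$ have order $m$. Assume that its image in each simple adjoint factor has order $m$ and is regular for some simple root. Let $\alpha$ be a simple root of $G$. Suppose that some factor contains roots of the same kind as $\alpha$, and that $x$ is regular for all simple roots of that kind in this factor. Then $x$ is $\alpha$-regular in $G$.
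\end{lemma}

\begin{proof}
Conjugate $M$ and $x$ by a representative of an element of $C_W(w_0)$, so that the given factor contains $\alpha$. Then $\alpha$ is simple for $B \cap M$, and $w_0$ is the longest element for $M$. The flag variety of $M$ is the product of those of its factors, and it embeds as $Mo \subset G/B$. Opposite flags remain opposite. The elements $u^{\pm}$, and hence $z_{\alpha}$ and $z_{\alpha^*}$, are the same in $M$ and in $G$.
\end{proof}

\section{Embeddings in all types.}

In this section we prove Theorem~\ref{exist}. We begin with the exception, which is the obstruction to $(2,3)$-generation of $PSp_4$ found by Liebeck and Shalev \cite{LS0}. If $3$ divides some $m_i$, then $\Gamma$ contains a group $\Z_3 \ast \Z_3$ with conjugate generators. For $p=3$ every element of order three in $Sp_4$ is quadratic. For $p=2$ there are two classes of order three. One is quadratic, and the exceptional isogeny exchanges them. Two quadratic operators on $k^4$ are reducible, so this subgroup is never dense.

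Next let $G = PGL_n$ with $n \geq 3$, and put $r = \lfloor n/2 \rfloor$. We choose a generator of each required order $m$.
\begin{itemize}
\item For $m=2$, take the antidiagonal permutation matrix.
\item For $m \geq 3$ invertible in $k$, take $\diag(1,\zeta,\ldots,\zeta^{n-1})$ with $\zeta$ of order $m$.
\item For $m = p \geq 3$, take a unipotent element with $\lfloor n/3 \rfloor$ blocks of size three and at most one smaller block.
\end{itemize}
Involutions have $\mu = \lceil n/2 \rceil = n-r$, and the other non-trivial powers have $\mu \leq \lceil n/3 \rceil \leq r$. Three distinct powers are independent by a Vandermonde determinant, and $n-1 \leq 2r$. So Proposition~\ref{suff} applies.

For the remaining types we first treat some small groups. Let $m \geq 3$ be an order allowed in the theorem. Let $\sigma \in SL_2$ be $\diag(\zeta,\zeta^{-1})$ with $\zeta^2$ of order $m$, or a non-trivial unipotent element if $m=p$. Its image in $PGL_2$ is regular, since any three distinct points of $\PP^1$ have $z \neq 0$. Put
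\[
\sigma_4 = \Sym^3\sigma \in SL_4.
\]
Unless $m=p=3$ we can regard $\sigma_4$ as an element of $Sp_4$. Indeed, $\Sym^3$ is symplectic for $p \neq 3$, and $\sigma_4$ is conjugate to $\sigma^3 \oplus \sigma$ when $\sigma$ is semisimple.

\begin{lemma} \label{small}
\begin{enumerate}
\item In type $\ty{A}_3$, $\sigma_4$ is regular for the two twisted simple roots.
\item In type $\ty{B}_2$, unless $m=p=3$, $\sigma_4$ is regular for the short simple root. It is then also regular for the long one, unless $p=2$ and $3 \mid m$.
\item If $p=3$, types $\ty{C}_3$ and $\ty{B}_4$ contain elements of order three which are regular for all simple roots.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Proposition~\ref{suff} applies with $n=4$ and $r=2$. (If $m=p$, the Jordan type of $\sigma_4$ is $(4)$ or $(3,1)$.) So for general $F$ a triple of translates has $z_1 \neq 0$ and $\tau \neq -1$. Exchanging the first two flags gives $z_3 \neq 0$.

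Put $\pi_i = f''(e_i)\,e_i^*(v'')$. From $F'' = u^+F' = u^-F$ we read off
\[
z_1 = -\pi_2/\pi_1, \qquad z_3 = -\pi_3/\pi_4, \qquad \tau = \pi_1/\pi_4, \qquad \textstyle\sum \pi_i = 0.
\]
If $z_1 = z_3$, then $(1-z_1)(\pi_1+\pi_4) = 0$, so $\pi_1+\pi_2 = 0$. Now $\pi_1+\pi_2$ is the value of $f''$ on the projection of $v''$ to $F_2$ along $F'_2$. Fix $F_2$ and vary $F_1$ and $F_3$. Then $v''$ runs through $F''_2$, and independently $f''$ runs through the annihilator of $F''_2$. The projection maps $F''_2$ onto $F_2$, and $F_2+F''_2 = V$. So $\pi_1+\pi_2 \neq 0$ for general $F$.

(2) For $p \neq 3$, $\Sym^3$ gives an equivariant map from $\PP^1$ to the flag variety of $Sp_4$ which sends distinct points to opposite flags. For three such flags $u^+$ has superdiagonal $1,2,3$ and $u^-$ has subdiagonal $3,2,1$. So $z = 3$ at the short root and $z = 4$ at the long root.

If $\sigma$ is semisimple and $3 \nmid m$, then Lemma~\ref{transport} for $\sigma^3 \oplus \sigma \in SL_2 \times SL_2$ gives regularity for the long root.

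This leaves the short root for $p=3$ and $3 \nmid m$. Three distinct powers $1,c,d$ of $\sigma_4$ are independent, so $v,cv,dv$ are independent for general $v$. Take $F_1 = kv$ and $F_2 = \langle v,e \rangle$, with $e$ orthogonal to $v$ and $cv$ but not to $dv$. Then $F_2 \cap cF_3 \neq F_2 \cap dF_3$, so $u^+_{12} \neq 0$ for general $F$. Exchanging the first two flags gives the same for $u^-$.

(3) Let $V_2 = k^2$ and $V_3 = \Sym^2V_2$. Let $\sigma$ act on the symplectic space $V_2 \otimes V_3$ and on the orthogonal space $V_3 \otimes V_3$. Its Jordan types are $(3,3)$ and $(3,3,3)$. The lexicographic order on the tensor basis defines an isotropic flag fixed by the upper triangular subgroup of $SL_2$. The Weyl element reverses this order, so distinct points of $\PP^1$ again give opposite flags. The entries of $u^{\pm}$ at the short simple roots come from the second tensor factor and are $1$ or $2$. So both elements are regular for the short roots.

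The closures of their classes contain the types $(2,2,2)$ and $(3,3,1,1,1)$, by the dominance order. These are the elements $(\sigma,\ldots,\sigma)$ of the long root subgroups $\ty{A}_1^3 \subset \ty{C}_3$ and $\ty{A}_1^4 \subset \ty{B}_4$. They are regular for the long roots by Lemma~\ref{transport}.
\end{proof}

We now choose a subgroup $M \supset T$ with the following root system.
\[
\begin{array}{l|l|l}
G & M & M \text{ if } m=p=3 \\ \hline
\ty{A}_1,\ \ty{B}_{\rm odd},\ \ty{D}_{\rm even},\ \ty{E}_7,\ \ty{E}_8,\ \ty{G}_2 & \ty{A}_1^{\,\mathrm{rank}} & \text{the same} \\
\ty{D}_n,\ n \geq 5 \text{ odd} & \ty{A}_3\ty{A}_1^{n-3} & \text{the same} \\
\ty{E}_6 & \ty{A}_3\ty{A}_1^2 & \text{the same} \\
\ty{B}_n,\ n \geq 4 \text{ even} & \ty{B}_2\ty{A}_1^{n-2} & \ty{B}_4\ty{A}_1^{n-4} \\
\ty{C}_n,\ n \geq 3 & \ty{B}_2\ty{A}_1^{n-2} & \ty{C}_3\ty{A}_1^{n-3} \\
\ty{F}_4 & \ty{B}_2\ty{A}_1^2 & \ty{C}_3\ty{A}_1 \\
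\ty{B}_2 & \ty{B}_2 & \text{excluded}
\end{array}
\]
In types $\ty{B}$, $\ty{D}$ and $\ty{F}$, the factors $\ty{A}_1$ in the middle column have roots $e_1 \pm e_2, e_3 \pm e_4, \ldots$, together with $e_n$ for $\ty{B}_n$ with $n$ odd. In type $\ty{C}$ they have roots $2e_i$. The larger factor uses the remaining coordinates. In $\ty{G}_2$ one factor is long and one is short. In $\ty{E}_6$ we use the subsystem just described in a $\ty{D}_5$ which contains the $\ty{D}_4$ of untwisted roots. In each case $M$ contains roots of every kind occurring in $G$.

Let $\Sigma$ consist of the positive roots of the factors $\ty{A}_1$ in the middle column, and the two positive long untwisted roots of the factor $\ty{A}_3$ or $\ty{B}_2$. These roots are strongly orthogonal, and the product of their reflections is $w_0$. We claim that
\[
\prod_{\beta \in \Sigma} \beta^{\vee}(-1) = 1 \quad \text{in $G$,}
\]
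that is, $\sum \beta^{\vee}$ is even on all roots. In types $\ty{B}$ and $\ty{D}$ this sum is $2(e_1+e_3+\cdots)$, and in type $\ty{C}$ it is $e_1+\cdots+e_n$. In $\ty{F}_4$ and $\ty{E}_6$ it is twice a coroot of $\ty{D}_4$. In $\ty{A}_1$, $\ty{E}_7$ and $\ty{E}_8$ we have $\sum_{\beta} \langle \alpha,\beta^{\vee} \rangle^2 = 4$ for every root $\alpha$. In $\ty{G}_2$, taking the highest root and the short simple root, the values on the simple roots are $\pm 2$.

For $m=2$, let $x$ be the product of the images of $\left(\begin{smallmatrix} 0 & 1 \\ -1 & 0 \end{smallmatrix}\right)$ in the commuting groups $SL_2$ of the roots in $\Sigma$. It represents $w_0$ and has order two by the claim. So $o$ and $xo$ are opposite.

For $m \geq 3$, let $x \in M$ have component $\sigma$ in each factor $\ty{A}_1$, component $\sigma_4$ in a factor $\ty{A}_3$ or $\ty{B}_2$, and the unipotent element of Lemma~\ref{small}(3) in a factor $\ty{C}_3$ or $\ty{B}_4$. In the product of the simply connected factors, $x^m$ is $1$ or $(-1,\ldots,-1)$. By the claim, $x$ has order $m$ in $G$. By Lemmas~\ref{small} and~\ref{transport} it is $\alpha$-regular for every simple root $\alpha$, outside the excluded cases in type $\ty{B}_2$.

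Let $\Gamma_i$ be generated by the element constructed for $m = m_i$. By Lemma~\ref{regular}, conditions (i) and (ii) of Theorem~\ref{local} hold. The order $m=5$ is allowed for all $G$ and $p$, so the open set of triples which are regular for all simple roots is non-empty. Hence a general triple is generating, and Theorem~\ref{local} completes the proof of Theorem~\ref{exist}. \qed

\end{document}
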